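# Roots, discrete representations and the linear degree of parafree groups

Claude

*Autonomous unpublished manuscript*

## Abstract

A finitely generated group is **parafree** if it is residually nilpotent and has the same nilpotent quotients as a free group. We prove that, for every $n$, there is a finitely presented parafree group of abelian rank 2 that is not isomorphic to any discrete subgroup of $\mathrm{GL}_n(\mathbb C)$. In particular, it does not embed into $\mathrm{GL}_n(\mathbb Z)$.

The same holds for some finitely generated subgroup of any non-abelian free $\mathbb Q$-group or free pro-$p$ group. This gives a negative answer to the discrete and integral forms of the linearity questions of Kapovich and Lubotzky. Over arbitrary fields we only settle the case of degree two, with $p$ odd.

## 1 Introduction

Every finitely generated free group is a subgroup of $\mathrm{SL}_2(\mathbb Z)$. We study whether anything similar is true for groups that are very close to being free.

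Baumslag introduced parafree groups in [Ba67]. Morales [Mo21] determined which amalgamated products with cyclic amalgam are parafree. In particular, one can adjoin roots to a free group over and over again without leaving the class. The resulting groups lie in free pro-$p$ groups. They also lie in free $\mathbb Q$-groups, the free objects among groups with unique roots. The linearity of both ambient groups is a well-known problem, recorded in [Ja22].

**Questions of Kapovich and Lubotzky:** Is a non-abelian free $\mathbb Q$-group linear over a field? Is a non-abelian free pro-$p$ group linear over a field, as an abstract group?

By Malcev's local theorem, these questions ask whether the finitely generated subgroups have faithful representations of *bounded* degree. Jaikin-Zapirain [Ja22, Section 6] showed that each finitely generated subgroup of a free $\mathbb Q$-group is linear over $\mathbb Z$, in a degree that depends on the subgroup. We show that this dependence cannot be removed, even if $\mathrm{GL}_n(\mathbb Z)$ is replaced by an arbitrary discrete subgroup of $\mathrm{GL}_n(\mathbb C)$.

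**Theorem A (Parafree groups of large discrete degree).** *For every $n$ there is a finitely presented parafree group $\Gamma$ of abelian rank 2 that has no discrete faithful representation in $\mathrm{GL}_n(\mathbb C)$. It is obtained from the free group of rank 2 by adjoining finitely many roots.*

Thus $\Gamma$ does not embed into $\mathrm{GL}_d(\mathcal O_E)$ for any number field $E$ with $d[E:\mathbb Q]\le n$. Nor is it a discrete subgroup of a connected semisimple Lie group with finite centre and dimension at most $n$.

**Theorem B (The discrete form of the two questions).** *Let $\Lambda$ be a non-abelian free $\mathbb Q$-group or a non-abelian free pro-$p$ group. For every $n$, some finitely generated abstract subgroup of $\Lambda$ has no discrete faithful representation in $\mathrm{GL}_n(\mathbb C)$.*

These theorems do not settle the original questions, which allow representations with non-discrete image. For such representations we can only prove the following.

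**Theorem C (Degree two).** *Let $\Lambda$ be a non-abelian free $\mathbb Q$-group, or a non-abelian free pro-$p$ group with $p$ odd. Then $\Lambda$ does not embed, as an abstract group, into $\mathrm{GL}_2(K)$ for any field $K$.*

The idea behind Theorems A and B is geometric. For large $M$, the axes of the elements $a^Mba^M$ all follow the axis of $a$ for a long time. High roots of these elements translate a short distance along the common segment, so they almost lie in a Levi subgroup. In the limit we get a representation into a smaller algebraic group. We isolate a form of discreteness and a form of divisibility that both survive this limit, and argue by induction on the dimension.

Passing to limits of representations over valued fields goes back to Morgan and Shalen [MS84]. The use of overlapping axes together with the Margulis lemma is modelled on the arguments of Bestvina [Be88] and Paulin [Pa88] in rank one. Tholozan and Tsouvalas [TT21] constructed linear hyperbolic amalgams that are not discrete in any rank one Lie group. Here the rank is arbitrary, and the degree is fixed in advance.

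### 1.1 Structure of the exposition

- **Section 2:** We construct an ascending union of parafree groups with many roots.
- **Sections 3 and 4:** We collect the facts that we need about Zariski closures and about reduction modulo a valuation.
- **Section 5:** We express discreteness in terms of eigenvalues.
- **Section 6:** We prove the main tool, Theorem 6.2.
- **Section 7:** We deduce Theorems A and B, and we prove Theorem C.

### 1.2 Notation and conventions

1. $F_2$ is the free group of rank 2. The **abelian rank** of a group is the minimal number of generators of its abelianisation.
2. Outside Section 7.2, representations are finite-dimensional, over algebraically closed fields of characteristic zero. A representation is **connected** if the Zariski closure of its image is connected. Its **Zariski dimension** is the dimension of that closure.
3. We write $e(X)$ for the number of distinct eigenvalues of a matrix $X$. The condition $e(X)\ge m$ is Zariski open.
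4. For a representation $\sigma$, we put $e(\sigma)=\max_g e(\sigma(g))$. An element $g$ is **regular** for $\sigma$ if $e(\sigma(g))=e(\sigma)$. It is **strongly regular** if all its positive powers are regular.
5. The **joint eigenvalues** of commuting matrices are the tuples of diagonal entries in a simultaneous triangular form.

## 2 Groups with many roots

**Definition 2.1.** A non-abelian group $\Lambda$ has **many roots** if the following two conditions hold.

1. Any two non-commuting elements freely generate a free group.
2. There is a non-zero homomorphism $\varphi:\Lambda\to\mathbb Q$ such that every $g$ with $\varphi(g)\ne0$ is a $k$-th power for infinitely many $k$.

Non-abelian free $\mathbb Q$-groups have many roots. The second condition is clear. The first holds in free pro-$p$ groups, and every finitely generated subgroup of a free $\mathbb Q$-group embeds into one of these [Ja22].

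We will use two known results. The two-generated subgroups of a parafree group are free [Ba69]. The other result is the following part of [Mo21, Section 9.1].

**Theorem 2.2.** *Let $U$ and $V$ be parafree of abelian ranks $r$ and $s$, and let $1\neq u\in U$ and $1\ne v\in V$. Suppose that $uv^{-1}$ is not a proper power in the abelianisation of $U*V$, and that $u$ is not a proper power in $U$. Then $U*_{u=v}V$ is parafree of abelian rank $r+s-1$.*

**Proposition 2.3.** *There is a chain $F_2=\Gamma_0\le\Gamma_1\le\cdots$ of finitely presented parafree groups of abelian rank 2 whose union has many roots. Each $\Gamma_{i+1}$ is obtained from $\Gamma_i$ by adjoining one root.*

*Proof.* Fix a non-zero homomorphism $\varphi:\Gamma_0\to\mathbb Q$. Suppose that $\Gamma_i$ has been constructed and that $\varphi$ has been extended to it. Let $g\in\Gamma_i$ have $\varphi(g)\neq0$, and let $J\ge1$.

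The class of $g$ in the abelianisation $\mathbb Z^2$ is non-zero. Hence $g=u^q$ for some $u$ that is not a proper power. Take a prime $k\ge J$ that does not divide the class of $u$, and put
$$\Gamma_{i+1}=\Gamma_i*_{u=z^k}\langle z\rangle,\qquad \varphi(z)=\varphi(u)/k .$$
By Theorem 2.2, this group is parafree of abelian rank 2. In it we have $g=(z^q)^k$.

A diagonal enumeration ensures that every pair $(g,J)$ is treated at some stage. This gives the second condition of Definition 2.1, and Baumslag's theorem gives the first. ∎

## 3 Regular elements of linear groups

**Lemma 3.1.** *Let $H\le \mathrm{GL}_n$ be connected and reductive, and let $m$ be the number of distinct weights of a maximal torus. Then $e(h)\le m$ for all $h\in H$. If $e(h)=m$, then the centraliser of $h$ in $H$ is a maximal torus containing $h$, whose weight spaces are the eigenspaces of $h$. In particular, $h$ is semisimple, and every element of $H$ commuting with $h$ is a linear combination of the eigenprojections of $h$.*

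*Proof.* The eigenvalues of $h$ are the values of the weights on its semisimple part, which lies in a maximal torus $S$. Suppose that these values are distinct. An element commuting with $h$ then preserves the weight spaces. So it centralises $S$, and therefore lies in $S$. ∎

**Lemma 3.2.** *Let $\tau_1,\dots,\tau_s$ be connected representations of a group $\Gamma$. Let $U_i$ be a non-empty open subset of the Zariski closure of $\tau_i(\Gamma)$, possibly defined over a larger field. Then some $g\in\Gamma$ satisfies $\tau_i(g)\in U_i$ for all $i$.*

*Proof.* Extend scalars to a common field. The identity component of the closure of $(\bigoplus\tau_i)(\Gamma)$ is irreducible and maps onto each of the individual closures. The image of $\Gamma$ meets it in a dense set. ∎

**Lemma 3.3.** *Let $E$ be a finitely generated field of characteristic zero and let $n\ge1$. There is $l_0\geq 1$ such that $\zeta^{l_0}=1$ whenever a root of unity $\zeta$ is a quotient of two eigenvalues of a matrix in $\mathrm{GL}_n(E)$.*

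*Proof.* Such a $\zeta$ has degree at most $n^2$ over $E$, and the algebraic closure of $\mathbb Q$ in $E$ is a number field. ∎

**Lemma 3.4.** *Let $\Lambda$ be a Zariski dense subgroup of a connected semisimple group $H\le\mathrm{GL}_n$ with $m$ distinct weights.*

1. *$\Lambda$ contains a finitely generated Zariski dense subgroup.*
2. *Let $\Gamma\le H(K_0)$ be Zariski dense, for some subfield $K_0$. There is a finite set $\Sigma\subseteq\Gamma$ with the following property. For every point $x$ of $H$ over any extension of $K_0$, the set $\{\gamma\in\Sigma: e(x\gamma)=m\}$ spans the same space of matrices as $\Gamma$.*

*Proof.* For (1), take a finitely generated subgroup whose closure has maximal dimension. The identity component $N$ of this closure is normalised by $\Lambda$, and the image of $\Lambda$ in $H/N$ is locally finite. By the Jordan–Schur theorem this image is virtually abelian, so $N=H$.

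For (2), fix $x\in H(\overline{K_0})$. The elements $\gamma\in \Gamma$ with $e(x\gamma)=m$ are dense in $H$, so they contain a basis of the span of $\Gamma$. The same basis works on an open neighbourhood of $x$. Finitely many such neighbourhoods cover $H$, and they still cover it after extending scalars. ∎

**Lemma 3.5.** *Let $x,y$ be commuting elements of a group. Let $\chi_1,\dots,\chi_q$ be homomorphisms from $\langle x,y\rangle$ to abelian groups, each with infinite image. There is $t\in\{0,\dots,q\}$ such that every $\chi_i(yx^t)$ has infinite order.*

*Proof.* If $\chi_i(yx^t)$ has finite order for two values of $t$, then so do $\chi_i(x)$ and $\chi_i(y)$. Hence each $i$ excludes at most one value of $t$. ∎

## 4 Convex subrings and reduction

Let $R$ be a real closed field and let $K=R(\sqrt{-1})$, with its modulus $|\cdot|:K\to R$. We write $\|X\|$ for the largest modulus of an entry of a matrix $X$. An element of $R$ is **infinite** if it exceeds every integer.

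A subring $\mathcal O\subseteq K$ is **convex** if $|x|\le|y|$ and $y\in\mathcal O$ imply $x\in\mathcal O$. Such a subring is a valuation ring containing $\mathbb Q$. Its residue field is $R'(\sqrt{-1})$ for a real closed field $R'$. Reduction, denoted by a bar, preserves moduli and non-strict inequalities.

For infinite $T\in R$ we have the convex subring
$$\mathcal O_T=\{x: |x|\le T^j\text{ for some }j\in\mathbb N\}.$$
Its maximal ideal is $\{x:|x|\le T^{-j}\text{ for all }j\in \mathbb N\}$.

**Lemma 4.1.** *If $R$ is not archimedean, then every finitely generated subfield $K_0\subseteq K$ lies in some $\mathcal O_T$.*

*Proof.* Otherwise the rings $\mathcal O_T\cap K_0$ would contain an infinite chain of valuation rings of $K_0$, all containing $\mathbb Q$. The length of such a chain is bounded in terms of the transcendence degree of $K_0$. ∎

**Definition 4.2.** Let $\rho:\Lambda\to\mathrm{GL}_n(K)$ be a representation and let $g,x\in\Lambda$ commute. Let $(\lambda_i,\mu_i)_{i=1}^n$ be the joint eigenvalues of $\rho(g)$ and $\rho(x)$. We say that $x$ is **$J$-small with respect to $g$** if
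$$\Big|\prod_i\mu_i^{c_i}\Big|^J\le\max\Big(1,\ \Big|\prod_i\lambda_i^{c_i}\Big|\Big)\qquad\text{for all }(c_i)\in\mathbb Z^n .$$

For example, $z^j$ is $J$-small with respect to $z^k$ whenever $0\le jJ\le k$. If $x$ is $J$-small with respect to $g$, then $x^l$ is $J$-small with respect to $g^l$. Smallness is also preserved on passing to subrepresentations of $\rho\otimes\rho^*$.

**Lemma 4.3.** *Suppose that all the eigenvalues of $\rho(\Lambda)$ lie in a convex subring $\mathcal O$. There is a completely reducible representation $\bar\rho$ over the residue field with the following properties.*

1. *The joint eigenvalues of commuting elements under $\bar\rho$ are the reductions of those under $\rho$.*
2. *The Zariski dimension of $\bar\rho$ is at most that of $\rho$.*

*Proof.* The reduction of $\operatorname{tr}\rho$ is a pseudo-character. Over an algebraically closed field of characteristic zero, every pseudo-character is the trace of a completely reducible representation [Ta91, Theorem 1]. Call this representation $\bar\rho$. Part (1) follows from the linear independence of the characters of an abelian group.

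The trace form on the span of $\bar\rho(\Lambda)$ is non-degenerate. So the matrix entries of $\bar\rho$ are linear combinations of the functions $g\mapsto\operatorname{tr}\bar\rho(g\gamma)$, for $\gamma\in\Lambda$. Suppose that some of the functions $g\mapsto\operatorname{tr}\rho(g\gamma)$ satisfy a polynomial relation. We may scale it so that its coefficients lie in $\mathcal O$ and one of them is 1. It then reduces to a non-trivial relation. This proves (2). ∎

## 5 Discrete free groups

The next lemma is a familiar consequence of the Zassenhaus lemma; compare [Br11]. We include a proof. Recall that $\mathrm{GL}_n(\mathbb C)$ has an open neighbourhood $\mathcal U$ of the identity such that every discrete subgroup generated by elements of $\mathcal U$ is nilpotent [Ra72, Theorem 8.16].

**Lemma 5.1.** *For every $n$ there are a finite set $W\subseteq[F_2,F_2]$ and a rational $\varepsilon>0$ with the following property. If $g,h\in\mathrm{GL}_n(\mathbb C)$ freely generate a discrete free group, then $u(g,h)$ has an eigenvalue of modulus at least $1+\varepsilon$ for some $u\in W$.*

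*Proof.* Suppose not. Then there are such pairs $(g_i,h_i)$ for which, for each $u\in[F_2,F_2]$, the spectral radius of $u(g_i,h_i)$ tends to 1. The elements $x_i=[g_i,h_i]$ and $y_i=[g_i,h_i^2]$ freely generate a discrete free group. Conjugate them so that
$$N_i=\|x_i\|+\|x_i^{-1}\|+\|y_i\|+\|y_i^{-1}\|$$
is at most twice its infimum over all simultaneous conjugates.

Suppose that $N_i\to\infty$ along a subsequence. After dividing by $N_i$, the four matrices subconverge to matrices all of whose products are nilpotent. By Levitzki's theorem the limits are simultaneously strictly triangularisable. So some conjugation makes the sum of their norms less than $1/4$. For large $i$, the same conjugation contradicts the choice of $N_i$.

We may therefore assume that $x_i\to x$ and $y_i\to y$ in $\mathrm{GL}_n(\mathbb C)$. All the eigenvalues of $\langle x,y\rangle$ have modulus 1. Put this group in block triangular form with irreducible diagonal blocks. These blocks have bounded traces, so by Burnside's theorem they form relatively compact groups.

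Choose $q\ge1$ such that the diagonal blocks of $x^q$ and $y^q$ are close to the identity. After conjugating by a block scalar matrix, we have $x^q,y^q\in\mathcal U$. Then $\langle x_i^q,y_i^q\rangle$ is nilpotent for large $i$, a contradiction. ∎

## 6 The main tool

The following definition keeps just enough of discreteness and of the existence of roots to allow an induction. The representation $\rho$ is not assumed to be faithful.

**Definition 6.1.** A **configuration** consists of a group $\Lambda$ that is not virtually abelian and a representation $\rho:\Lambda\to\mathrm{GL}_n(K)$, where $K=R(\sqrt{-1})$ and $R$ is real closed. They must satisfy the two conditions below.

**(D)** There are a finite set $W\subseteq[F_2,F_2]$ and a rational $\varepsilon>0$ with the following property. For all non-commuting $g,h\in\Lambda$, some $\rho(u(g,h))$ with $u\in W$ has an eigenvalue of modulus at least $1+\varepsilon$.

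**(R)** There are an integer $l\ge1$ and finitely many representations $\sigma_1,\dots,\sigma_s$ of $\Lambda$, called **tests**, such that:

- **(R1)** some $g_0\in\Lambda$ is strongly regular for all the tests;
- **(R2)** if $g^l$ is regular for all the tests and $J\ge1$, then
$$g^l=y^Jx^r$$
for some integer $0\le r<J$ and some commuting $x,y\in\Lambda$ that are $J$-small with respect to $g^l$.

**Theorem 6.2 (Tool for excluding discrete representations).** *There are no configurations.*

The proof takes the rest of this section. We suppose that $(\Lambda,\rho)$ is a configuration in which $\rho$ has the least possible Zariski dimension.

### 6.1 Normalisation

A normal subgroup of finite index in $\Lambda$ is again a configuration. Indeed, let $l'$ be the exponent of the quotient. Then we can replace $g_0$, $l$, $x$ and $y$ by $g_0^{l'}$, $ll'$, $x^{l'}$ and $y^{l'}$.

**Lemma 6.3.** *We may assume the following.*

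1. *The Zariski closure $H$ of $\rho(\Lambda)$ is connected, semisimple and non-trivial.*
2. *Every element of $R$ is bounded above by the modulus of an eigenvalue of some $\rho(g)$.*

*Proof.* Let $\mathcal O$ be the set of elements of $K$ whose modulus is at most that of some eigenvalue of $\rho(\Lambda)$. The set of eigenvalues is closed under powers, and by (D) one of them has modulus at least $1+\varepsilon$. Hence $\mathcal O$ is a convex subring.

Replace $\rho$ by the representation $\bar\rho$ of Lemma 4.3. Conditions (D) and (R) persist, the Zariski dimension does not grow, and (2) now holds. After passing to a normal subgroup of finite index, $H$ is connected and reductive, and (2) still holds. By (D), $H$ is non-trivial.

Write $\rho=\bigoplus V_i$ with each $V_i$ irreducible. The words of $W$ have determinant 1 on each $V_i$. So $\bigoplus V_i\otimes V_i^*$ also satisfies (D), and it satisfies (R) as well. This representation kills the centre of $H$. By minimality, that centre is finite. ∎

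Let $m=e(\rho)$, the number of distinct weights of $H$. By Lemma 3.4, we can fix a finitely generated subgroup $\Gamma\le\Lambda$ that contains $g_0$ and has Zariski dense image in $H$.

### 6.2 The archimedean case

Suppose that $R$ is archimedean, so that we may view $K$ inside $\mathbb C$. Take a subgroup of finite index in $\Gamma$ on which all the tests are connected. By (R1) and Lemmas 3.2 and 3.3, it contains an element $g$ that is strongly regular for $\rho$ and for all the tests. In the same way it contains a second such element $h$, with $\rho(h)$ not commuting with $\rho(g)$.

Let $P_1,\dots,P_m$ be the eigenprojections of $\rho(g)$, and write $g^l=y^Jx^r$ as in (R2). By Lemma 3.1, the group $\langle x,y\rangle$ acts by a character on the image of each $P_i$. The quotient of any two of these characters has infinite order on $g^l$. By Lemma 3.5, some $z=yx^t$ with $t\le m^2$ is strongly regular for $\rho$.

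Write $\rho(z)=\sum\mu_iP_i$. By smallness, $|\mu_i|\to1$ as $J\to\infty$. Given $\delta>0$, Dirichlet's approximation theorem gives a positive integer $q$, bounded in terms of $\delta$ and $m$ only, such that all the $\mu_i^q$ have argument within $\delta$ of zero. So there are regular elements $z^q$, with eigenprojections $P_i$, whose images are arbitrarily close to the identity.

The same applies to $h$. The two resulting elements do not commute, because the eigenprojections of $\rho(g)$ and $\rho(h)$ do not all commute. This contradicts (D).

### 6.3 Choosing a scale

From now on $R$ is not archimedean. Let $K_0$ be the field generated by the entries of $\rho(\Gamma)$. It is finitely generated, and $H$ is defined over it. By Lemma 4.1, there is an infinite $T_0$ with $K_0\subseteq\mathcal O_{T_0}$.

**Lemma 6.4.** *There are $T\ge T_0$ and $a\in\Lambda$ such that $A=\rho(a)$ lies in $\mathrm{GL}_n(\mathcal O_T)$, its reduction has $m$ distinct eigenvalues, and $|\operatorname{tr}A|\ge T^{1/2}$.*

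*Proof.* Let $\Sigma\subseteq\rho(\Gamma)$ be as in Lemma 3.4. The trace form is non-degenerate on the span of $\rho(\Gamma)$. There are finitely many bases of this span inside $\Sigma$, and their dual bases have entries in $K_0$. Hence there is an integer $C_0\ge1$ such that
$$\|X\|\le T_0^{C_0}\max_{\gamma\in\Sigma'}|\operatorname{tr}(X\gamma)|$$
for every $X$ in the span and every basis $\Sigma'\subseteq\Sigma$.

By Lemma 6.3, there is $g\in \Lambda$ with $T:=\|\rho(g)\|\ge T_0^{2C_0}$. As $\det\rho(g)=1$, we have $\rho(g)\in\mathrm{GL}_n(\mathcal O_T)$. The field $K_0$ embeds into the residue field of $\mathcal O_T$. So we may apply Lemma 3.4 to the reduction of $\rho(g)$. It gives a basis $\Sigma'\subseteq \Sigma$ such that $\rho(g)\gamma$ has $m$ residually distinct eigenvalues for all $\gamma\in\Sigma'$. One of these products has trace of modulus at least $T^{1/2}$. ∎

Put $\mathcal O=\mathcal O_T$, and let $k$ be its residue field. Let $\bar H$ be the group obtained from $H$ by the extension of scalars $K_0\to k$. The reduction of $\rho(\Gamma)$ is Zariski dense in $\bar H$.

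We have $A=\sum_{i=1}^m\alpha_iP_i$, where the $\alpha_i\in\mathcal O^\times$ have distinct residues. By Lagrange interpolation, $P_i\in\mathrm{Mat}_n(\mathcal O)$.

Consider the homomorphism
$$\nu:\mathcal O^\times\to\mathbb R,\qquad \nu(x)=\inf\{q\in\mathbb Q:|x|\le T^q\}.$$
It factors through $k^\times$. By Lemma 6.4, some $\nu(\alpha_i)$ is positive. Let $s_1>s_2>\cdots$ be the distinct values of the $\nu(\alpha_i)$. For each index $u$, put
$$Q_u=\sum_{\nu(\alpha_i)=s_u}P_i,$$
and let $\beta_u$ be one of the $\alpha_i$ with $\nu(\alpha_i)=s_u$. From now on we use a basis of $\mathcal O^n$ that diagonalises $A$, and we write matrices in the blocks given by $Q_1,Q_2,\dots$.

Let $L$ be the subgroup of block diagonal elements of $\bar H$. We claim that
$$\dim L<\dim H. \tag{1}$$
Otherwise $L=\bar H$, since $\bar H$ is connected. As $\bar H$ is semisimple, each block of $\bar A$ would then have determinant 1. Applying $\nu$ would give $s_u=0$ for all $u$, which is false.

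### 6.4 The limit group

Fix a non-principal ultrafilter on $\mathbb N$, and denote ultrapowers by an asterisk. Let
$$\mathcal O'=\{x\in K^*:|x|\le T^j\text{ for some }j\in\mathbb N\}.$$
This is a convex subring of $K^*$. Let $\mathfrak m'$ be its maximal ideal and $k'\supseteq k$ its residue field. We define
$$\Lambda'=\{g\in\Lambda^*:\ \rho^*(g)\in\mathrm{GL}_n(\mathcal O')\text{ and its reduction is block diagonal}\}.$$
Since $H$ is defined over $K_0\subseteq\mathcal O'$, reduction gives a representation $\rho':\Lambda'\to L(k')$.

We will show that $(\Lambda',\rho')$ is a configuration. By (1), this contradicts minimality. Condition (D) is inherited at once, so the task is to find enough elements of $\Lambda'$.

Let $M\in\mathbb N^*$ be the class of the sequence $(j!)_j$. Powers with exponent in $\mathbb N^*$ are taken coordinatewise. The number $M$ is infinite, but $M\le T$, because $T$ exceeds every integer.

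We can write $A^M=ZB$, where $Z=\sum_u\beta_u^MQ_u$ and $B$ is diagonal with entries $(\alpha_i/\beta_u)^M$. Here $\nu(\alpha_i/\beta_u)=0$, so $|\alpha_i/\beta_u|^{\pm j!}\le T$ for all $j$. Therefore
$$B\in\mathrm{GL}_n(\mathcal O'),\qquad \beta_v^M/\beta_u^M\in\mathfrak m'\quad\text{for }u<v. \tag{2}$$

Let $\Gamma_1=\langle\Gamma,a\rangle$. Let $\Gamma_2$ be a normal subgroup of finite index in $\Gamma_1$ on which all the tests are connected. It is Zariski dense in $H$, and its reduction is dense in $\bar H$. It also contains $a^{j!}$ for all large $j$.

Take $l_0$ as in Lemma 3.3, valid for the field generated by the entries of $\bar B$ and of the reduction of $\rho(\Gamma_1)$. We also require it to be valid for the field generated by the entries of $\sigma_i(\Gamma_1)$, for each test.

A matrix $X$ with invertible leading block minors has a unique factorisation $X=X^-X^0X^+$. Here $X^0$ is block diagonal, and $X^-$ and $X^+$ are block lower and upper unitriangular. We call $b\in\Gamma_2$ **good** if it satisfies the following two conditions.

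- **(G1)** The reduction of $\rho(b)$ has invertible leading block minors. Moreover, the blocks $D_u$ of $D=B\rho(b)^0B$ satisfy $\sum_u e(\bar D_u^{\,l_0})\ge m$.
- **(G2)** For each test, $\sigma_i^*(a^Mba^M)^{l_0}$ has $e(\sigma_i)$ distinct eigenvalues.

Condition (G1) is an open condition on the reduction of $\rho(b)$ in $\bar H(k')$. It is non-empty: it holds for a general element of the maximal torus containing $\bar A$, because $\bar B$ is scalar on each weight space of that torus.

Condition (G2) is an open condition on $\sigma_i(b)$ in the Zariski closure of $\sigma_i(\Gamma_2)$, over the ultrapower field. It is non-empty because this closure contains $\sigma_i^*(a^M)$ and a power of $\sigma_i(g_0)$.

By Lemma 3.2, good elements exist.

**Lemma 6.5.** *Let $b$ be good and let $w=a^Mba^M$. Then $\rho^*(w)=\sum_{i=1}^m\lambda_i\Pi_i$, with $m$ distinct eigenvalues $\lambda_i$ and eigenprojections $\Pi_i$, and the following hold.*

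1. *Each $\Pi_i$ has entries in $\mathcal O'$ and block diagonal reduction.*
2. *There is $C\in\mathbb N$ such that $|\lambda_i|^{\pm1}\le T^{CM}$ for all $i$.*
3. *If $i\ne i'$ and $q$ is a positive integer, then $(\lambda_i/\lambda_{i'})^q\notin1+\mathfrak m'$.*

*Proof.* Put $X=\rho(b)$. By (G1), the factors $X^\pm$ and $X^0$ lie in $\mathrm{GL}_n(\mathcal O)$. We have
$$\rho^*(w)=(A^MX^-A^{-M})\cdot Z^2D\cdot(A^{-M}X^+A^M).$$
By (2), the two outer factors are congruent to 1 modulo $\mathfrak m'$. Conjugating by one of them does not affect the statement. So we may replace $\rho^*(w)$ by $w_1=NZ^2D$, where $N\equiv1\pmod{\mathfrak m'}$.

Fix a non-zero rational number $c$ that is not an eigenvalue of $\bar D$. Given $u$, put $E=\beta_u^{-2M}Z^2D$. Let $S$ be the block diagonal matrix with blocks $E_v^{-1}$ for $v<u$, and identity blocks for $v\ge u$. By (2), both $S$ and $ES$ have entries in $\mathcal O'$.

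The reduction of $cS-NES$ is block diagonal. Its blocks are $-1$ for $v<u$, then $c-\bar D_u$, and then $c$ for $v>u$. It is therefore invertible. Hence
$$Y_u:=(c-\beta_u^{-2M}w_1)^{-1}=S\,(cS-NES)^{-1}$$
has entries in $\mathcal O'$, and
$$\bar Y_u=\operatorname{diag}\big(0,\dots,0,\ (c-\bar D_u)^{-1},\ c^{-1},\dots,c^{-1}\big).$$

The joint eigenvalues of the matrices $\bar Y_u$ distinguish all the pairs $(u,\delta)$, where $\delta$ is an eigenvalue of $\bar D_u$. By (G1), there are at least $m$ such pairs. So a suitable integer combination $Y$ of the $Y_u$ has at least $m$ residually distinct eigenvalues.

On the other hand, $Y$ is a polynomial in $w_1$, and $e(w_1)\le m$. It follows that $e(w_1)=m$ and that there are exactly $m$ pairs. By Lemma 3.1, $w_1$ is semisimple, and it has the same eigenprojections as $Y$. These lie in $\mathcal O'[Y]$ by Lagrange interpolation. This proves the first assertion.

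Let $\bar\Pi_i$ correspond to the pair $(u,\delta)$. Evaluating $Y_u$ on the image of $\Pi_i$ shows that $\beta_u^{-2M}\lambda_i$ is a unit of $\mathcal O'$ with residue $\delta$. This proves the second assertion.

For the third, suppose first that $i$ and $i'$ belong to different blocks. Then $\lambda_i/\lambda_{i'}$ is not a unit, by (2). Suppose now that they belong to the same block $u$. Since there are exactly $m$ pairs, (G1) shows that distinct eigenvalues of $\bar D_u$ have distinct $l_0$-th powers. By the choice of $l_0$, their quotients are not roots of unity. ∎

**Lemma 6.6.** *In the situation of Lemma 6.5, there is $z\in\Lambda'$ such that $\rho^*(z)$ is a linear combination of the $\Pi_i$ and, for every positive integer $q$,*
$$e(\rho'(z^q))=m,\qquad e(\sigma_i^*(z^q))=e(\sigma_i)\quad\text{for all }i .$$

*Proof.* By (G2) and the choice of $l_0$, the element $w_j=a^{j!}ba^{j!}$ is strongly regular for all the tests, for almost all $j$. We apply (R2) to $w_j$ with $J=j!$. This gives commuting elements $x,y\in\Lambda^*$ and $r\in\mathbb N^*$ with
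$$w^l=y^Mx^r,\qquad r<M. \tag{3}$$

The matrix $\rho^*(w^l)$ has $m$ distinct eigenvalues. By Lemma 3.1, $\rho^*(x)$ and $\rho^*(y)$ are linear combinations of the $\Pi_i$. By smallness and Lemma 6.5, their eigenvalues and the inverses of these have modulus at most $T^{Cl}$. Thus $x,y\in\Lambda'$.

We consider two finite families of homomorphisms defined on $\langle x,y\rangle$.

- For $i\neq i'$, take the quotient of the characters by which the group acts on the images of $\Pi_i$ and $\Pi_{i'}$, and reduce it to $k'^\times$.
- For each test and each pair of distinct eigenvalues of $\sigma_i^*(w^l)$, choose joint eigenvalues of $\sigma_i^*(x)$ and $\sigma_i^*(y)$ lying over them. Take the quotient of the two corresponding characters.

All these homomorphisms have infinite image. For the second family, this follows from (3) and the strong regularity of the $w_j$.

For the first family, note that $\theta\in1+\mathfrak m'$ implies $\theta^{r'}\in1+\mathfrak m'$ for all $r'\le M$. Indeed,
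$$|\theta^{r'}-1|\le2M|\theta-1|\le 2T|\theta-1| .$$
If the image were finite, then (3) would place a positive power of $\lambda_i/\lambda_{i'}$ in $1+\mathfrak m'$. This contradicts Lemma 6.5.

Lemma 3.5 now provides $z=yx^t$ on which all these homomorphisms take values of infinite order. This gives the required lower bounds for the numbers of eigenvalues of $z^q$. The upper bounds hold for every element of $\Lambda'$. ∎

We can now finish the proof of Theorem 6.2. As tests for $\Lambda'$ we take $\rho'$ and the restrictions of the $\sigma_i^*$, and we keep the same $l$. Lemma 6.6 gives (R1), and it shows that $e(\rho')=m$ and $e(\sigma_i^*|_{\Lambda'})=e(\sigma_i)$.

To check (R2), let $g\in\Lambda'$ be such that $g^l$ is regular for the new tests, and let $J\in\mathbb N$. Applying (R2) coordinatewise gives $g^l=y^Jx^r$ with $x,y\in\Lambda^*$.

The eigenvalues of $\rho^*(g^l)$ are $m$ units with distinct residues. So its eigenprojections lie in $\mathcal O'[\rho^*(g^l)]$ and have block diagonal reduction. By Lemma 3.1, $\rho^*(x)$ and $\rho^*(y)$ are linear combinations of these projections. By smallness, the coefficients are units of $\mathcal O'$. Hence $x,y\in\Lambda'$, and they remain $J$-small after reduction.

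It remains to see that $\Lambda'$ is not virtually abelian. Let $b$, $w$ and $z$ be as above. The centraliser of $\rho^*(w)$ in $H$ is a torus, so it is a proper subgroup. By Lemma 3.2, there is a good $b'$ such that the image of $w'=a^Mb'a^M$ does not commute with $\rho^*(w)$.

Let $z'$ be the element that Lemma 6.6 provides for $b'$. Every positive power of $\rho^*(z)$ has the same eigenprojections as $\rho^*(w)$, and likewise for $z'$ and $w'$. So no positive powers of $z$ and $z'$ commute.

Therefore $(\Lambda',\rho')$ is a configuration of smaller Zariski dimension. This contradiction proves Theorem 6.2. ∎

## 7 Applications

### 7.1 Discrete representations

**Theorem 7.1 (Groups with many roots).** *Let $\Lambda$ be a group with many roots and let $n\geq1$. Then some finitely generated subgroup of $\Lambda$ has no discrete faithful representation in $\mathrm{GL}_n(\mathbb C)$.*

*Proof.* Suppose that every finitely generated $\Delta\le\Lambda$ has such a representation $\rho_\Delta$. Take an ultrafilter on the set of these subgroups that contains $\{\Delta:g\in\Delta\}$ for every $g\in\Lambda$. The $\rho_\Delta$ define a representation $\rho:\Lambda\to\mathrm{GL}_n(K)$, where $K=R(\sqrt{-1})$ and $R$ is an ultrapower of $\mathbb R$.

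The group $\Lambda$ contains $F_2$, so it is not virtually abelian. Condition (D) holds by Lemma 5.1.

For (R), take $l=1$ and the single test $\sigma(g)=\operatorname{diag}(1,2^{\varphi(g)})$. Its regular elements are those with $\varphi(g)\ne0$, and they are all strongly regular. Given such a $g$ and $J\geq1$, write $g=z^k$ with $k\ge J$. Write also $k=jJ+r$ with $0\le r<J$. Then $y=z^j$ and $x=z$ satisfy (R2).

So $(\Lambda,\rho)$ is a configuration, contrary to Theorem 6.2. ∎

*Proof of Theorem A.* Apply Theorem 7.1 to the union of the chain in Proposition 2.3. The resulting finitely generated subgroup lies in some $\Gamma_i$, and we take $\Gamma=\Gamma_i$. ∎

*Proof of Theorem B.* Non-abelian free $\mathbb Q$-groups have many roots, so Theorem 7.1 applies to them.

A parafree group is residually-$p$ and its pro-$p$ completion is free, of rank equal to its abelian rank [Mo21, Chapter 5]. Hence the group of Theorem A embeds into the free pro-$p$ group of rank 2, and so into every non-abelian free pro-$p$ group. ∎

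### 7.2 Representations of degree two

The argument uses the classical involution that inverts both generators of a two-generated subgroup of $\mathrm{PGL}_2$.

*Proof of Theorem C.* We may assume that $\Lambda$ is free on two generators $a,b$, and that $K$ is algebraically closed. The group $\Lambda$ is torsion-free, it has trivial centre, and each of its elements has a square root. Suppose that it embeds into $\mathrm{GL}_2(K)$. Then we can view it inside $\mathrm{PGL}_2(K)$.

Let $A,B\in\mathrm{SL}_2(K)$ be lifts of $a,b$. They have no common eigenvector, since $\langle a,b\rangle$ is not soluble. So $I=AB-BA$ is invertible. We have $\operatorname{tr}I=\operatorname{tr}AI=\operatorname{tr}BI=0$. The polarised Cayley–Hamilton identity then gives $IAI^{-1}=A^{-1}$ and $IBI^{-1}=B^{-1}$. Thus the image $\iota$ of $I$ in $\mathrm{PGL}_2(K)$ is an involution. Conjugation by $\iota$ induces the automorphism $\tau$ of $\langle a,b\rangle$ that inverts both generators.

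Given $x\in\langle a,b\rangle$, put $w=x^{-1}\tau(x)$, and let $z\in\Lambda$ be the square root of $w$. We have $\tau(w)=w^{-1}$. If $w\ne1$, then $w$ has infinite order, and its centraliser in $\mathrm{PGL}_2(K)$ is a one-dimensional torus or unipotent group. As $\iota$ inverts $w$, it inverts this whole centraliser. In all cases $\iota z\iota^{-1}=z^{-1}$, and so
$$\iota(xz)\iota^{-1}=xwz^{-1}=xz .$$

Apply this to $x_1=[a,b]$ and $x_2=[[[a,b],a],a]$, with corresponding square roots $z_1$ and $z_2$. The centraliser of an involution in $\mathrm{PGL}_2(K)$ has an abelian subgroup of index at most 2. Hence $(x_1z_1)^2$ and $(x_2z_2)^2$ commute.

Now consider the Magnus homomorphism $a\mapsto1+X$, $b\mapsto1+Y$, from $\Lambda$ to the units of $\mathbb Q\langle\langle X,Y\rangle\rangle$ or $\mathbb Q_p\langle\langle X,Y\rangle\rangle$. The automorphism $\tau$ multiplies a leading term of degree $d$ by $(-1)^d$. The leading terms of $x_1$ and $x_2$ have even degree. So $x_i^{-1}\tau(x_i)$, and hence $z_i$, has a leading term of higher degree than that of $x_i$.

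The leading terms of $(x_1z_1)^2$ and $(x_2z_2)^2$ are therefore $2[X,Y]$ and $2[[[X,Y],X],X]$. These do not commute, a contradiction. ∎
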